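\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wick}[1]{\,{:}\,#1\,{:}\,}

\begin{document}

\title{The Hermite process in Brownian noise: exact separation, equivalence of laws and Hurst estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the sum of a Brownian motion and an independent Hermite process of order $q\ge2$ and Hurst parameter $H$. We find three sharp thresholds for what one path of $Y$ reveals about its Hermite component. If $H\le (3q-4)/(4q-4)$, this component can be recovered from $Y$ without error; otherwise, no non-constant functional of it can. The law of $Y$ is equivalent to that of the mixed fractional Brownian motion if and only if $H>2/3$ when $q=2$, and $H>(3q-4)/(4q-4)$ when $q\ge3$. It is equivalent to the Wiener measure, and $Y$ is a semimartingale, if and only if $H>3/4$, which extends Cheridito's theorem to every order. As an application, we determine exactly when a standard estimator of $H$ is asymptotically normal. The main tool is a convergent multiscale expansion obtained by Malliavin integration by parts.
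\end{abstract}

\noindent{\bf 2020 AMS Classification Numbers:} 60G18, 60G30, 60G35, 60H07, 62M09.

\section{Introduction}

The Hermite process $Z$ of order $q$ and Hurst parameter $H\in(\frac12,1)$ is a self-similar process with stationary increments which lives in the $q$th Wiener chaos. It is the fractional Brownian motion for $q=1$ and the Rosenblatt process for $q=2$. All orders share the same covariance, so these processes form the basic test case for the effect of non-Gaussianity on inference under long memory; see \cite{PT}.

This effect is well documented for the estimation of $H$. When $q\ge2$, the fluctuations of the quadratic variation reproduce a Rosenblatt variable \cite{TV,CTV}, and longer filters do not remove it \cite{CTV2}. Ayache and Tudor \cite{AT} obtained an asymptotically normal estimator by splitting each increment into a part due to the nearby noise and a part due to the remote noise, and by keeping so few increments that the second part is negligible. Their method has been extended to wavelets \cite{LT} and to integrated volatility \cite{ALT}. The reproduction phenomenon has been extended to rough generalized Hermite processes \cite{As}, and it has been used to prove singularity of laws for equations driven by a Rosenblatt process \cite{CKS}.

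In these works the Hermite process is the roughest random component of the data. If the data also have a diffusive component, the basic model is
\[
Y_t=W_t+\sigma Z_t,\qquad t\in[0,1],
\]
with $\sigma>0$ and $W$ an independent Brownian motion. The small increments of $Z$ are then negligible with respect to those of $W$, and one must first ask what can still be learned about $Z$. For $q=1$ the answer is classical. Cheridito \cite{Ch} proved that $Y$ is equivalent to a Brownian motion if $H>\frac34$, and is not a semimartingale if $\frac12<H\le\frac34$. For $H<\frac34$, the Hurst parameter can be estimated at the rate $n^{2H-3/2}$ from $n$ observations \cite{DMS}; see \cite{CDM} for a general theory with lower bounds. Mixed Hermite models have been proposed in finance \cite{SRMF}, but the Gaussian criteria for equivalence of measures do not apply to them.

The aim of this article is to answer the question for every $q\ge2$ and every $H$, critical values included. Set
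\begin{equation}\label{thr}
H_q=\frac{3q-4}{4q-4},\qquad H_2^*=\frac23,\qquad H_q^*=H_q\ \text{ for } q\ge3 .
\end{equation}
Thus $H_2=\frac12$, and $H^*_q=\frac23,\frac58,\frac23,\frac{11}{16},\dots$ for $q=2,3,4,5,\dots$, with limit $\frac34$. We prove the following.
\begin{itemize}
\item \emph{The path} (Theorem \ref{t1}). If $H\le H_q$, then $Z$ and $W$ are both adapted to the filtration of their sum. If $H>H_q$, no non-constant functional of $Z$ is a function of $Y$.
\item \emph{The non-Gaussianity} (Theorem \ref{t2}). The law of $Y$ is equivalent to that of the mixed fractional Brownian motion with the same covariance if $H>H_q^*$, and singular to it otherwise.
\item \emph{The presence of $Z$} (Theorem \ref{t3}). The law of $Y$ is equivalent to the Wiener measure if $H>\frac34$. Otherwise it is singular to it and $Y$ is not a semimartingale.
\end{itemize}
To our knowledge, none of these statements was known for any $q\ge2$. Exact separation has no Gaussian counterpart, and it occurs for all $q\ge3$ but never for $q=2$. Its source is the Rosenblatt term that \cite{AT} sets out to avoid: as soon as this term is visible through the noise, it gives away the whole path. Accordingly, for $H<\frac34$, a standard ratio estimator of $H$ is asymptotically normal precisely when $H>H_q$ (Theorem \ref{t4}).

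The difficulty lies in the statements above the thresholds, which concern all measurable functionals of $Y$. We replace the two-part splitting of \cite{AT} by a splitting into infinitely many frequency bands, and integrate by parts repeatedly, always in the highest frequency available. Iterated integration by parts is a familiar source of cumulant expansions \cite{NP10}, and counting powers scale by scale comes from constructive field theory \cite{Riv}. The new ingredient is a stopping rule under which a diagram has only logarithmically many vertices in terms of the sum of its scales, so that the expansion converges for every $\sigma$. The threshold $H_q$ is similar in spirit to the one for robust reconstruction on trees \cite{JM}.

Section \ref{s2} fixes the notation and Section \ref{s3} contains the expansion. The three thresholds are established in Section \ref{s4}. Section \ref{s5} deals with the estimation of $H$, and Section \ref{s6} with the associated Ornstein-Uhlenbeck process. The Appendix (Section \ref{s7}) lists the facts of Gaussian analysis that we use.

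\section{Preliminaries}\label{s2}

Let $q\ge2$, $H\in(\frac12,1)$ and $\alpha=2(1-H)/q$, so that $0<q\alpha<1$. Put $g_x(u)=c_\alpha(x-u)_+^{-(1+\alpha)/2}$, where $c_\alpha>0$ is chosen so that $\int_\R g_xg_y\,du=|x-y|^{-\alpha}$. Let $I_p$ be the multiple integral with respect to a two-sided Brownian motion $B$. For $p\ge 1$ with $p\alpha<1$, let
\[
Z^{(p)}_t=I_p\Big(\int_0^t g_x^{\otimes p}\,dx\Big).
\]
This is a multiple of the Hermite process of order $p$ and Hurst parameter $1-p\alpha/2$. In particular
\[
Z=\kappa Z^{(q)},\qquad \kappa^2q!=H(2H-1),
\]
is the standard Hermite process of order $q$ and parameter $H$. Let $W$ be a Brownian motion and $G$ a fractional Brownian motion with parameter $H$, with $B,W,G$ independent. We compare, on $[0,1]$,
\[
Y=W+\sigma Z\qquad\text{and}\qquad Y^0=W+\sigma G .
\]
Other bounded time intervals, and other multiples of $W$, reduce to this case by scaling. In terms of $\alpha$, the thresholds (\ref{thr}) read
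\begin{equation}\label{thra}
H>H_q\iff(2q-2)\alpha<1,\qquad H>H_2^*\iff 3\alpha<1\ \ (q=2).
\end{equation}

Given $n\ge1$, we use the normalized increments
\[
\xi^{(p)}_i=n^{1-p\alpha/2}\big(Z^{(p)}_{i/n}-Z^{(p)}_{(i-1)/n}\big),\qquad z_i=\kappa\xi_i^{(q)},\qquad w_i=\sqrt n\,\big(W_{i/n}-W_{(i-1)/n}\big).
\]
Their joint law does not depend on $n$. They form a stationary ergodic sequence in $i$, being functionals of shifted white noises. The normalized increments of $Y$ are
\begin{equation}\label{y}
y_i=\sqrt n\,\big(Y_{i/n}-Y_{(i-1)/n}\big)=w_i+\varepsilon_nz_i,\qquad \varepsilon_n=\sigma n^{1/2-H}=\sigma n^{(q\alpha-1)/2}.
\end{equation}
For $0\le r\le q$, $k\ge1$ and a finite sequence $\psi=(\psi_1,\dots,\psi_L)$, set
\[
\mu_r(k)=\int_0^1\!\!\int_0^1|k+u-v|^{-r\alpha}\,du\,dv,\qquad \mu_r(\psi)=\sum_k\psi_k\mu_r(k),\qquad |\psi|^2=\sum_k\psi_k^2 .
\]
Then $\rho_H(k):=\E z_iz_{i-k}=H(2H-1)\mu_q(k)$. Since $\mu_r(k)\sim k^{-r\alpha}$ as $k\to\infty$, the sequences $\mu_0,\dots,\mu_q$ are linearly independent. Hence \emph{the numbers $\mu_0(\psi),\dots,\mu_q(\psi)$ can be prescribed arbitrarily}.

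The letter $C$ denotes constants which may change from line to line. Equalities between random variables, and measurability, are understood up to null sets.

\section{A multiscale expansion}\label{s3}

In this section, $\beta\in\R$, $|\lambda|\le\lambda_0$ and
\[
V=W+\beta G+\lambda Z^{(q)} .
\]
A \emph{test function} is a functional $F(v)=\phi(\int e_1dv,\dots,\int e_rdv)$ of a path $v$, where the $e_i$ are step functions on $[0,1]$ and $\phi$ is smooth and bounded with all its derivatives. We write
\[
\nabla^kF(v)(x_1,\dots,x_k)=\sum_{i_1,\dots,i_k}\partial_{i_1}\cdots\partial_{i_k}\phi\Big(\int e_1dv,\dots,\int e_rdv\Big)\,e_{i_1}(x_1)\cdots e_{i_k}(x_k).
\]

Fix $R\ge1$, and let $\Lambda_0=\{|\eta|<R\}$ and $\Lambda_j=\{2^{j-1}R\le|\eta|<2^jR\}$ for $j\ge1$. The Fourier transform of $g_x$ satisfies $\widehat g_x(\eta)=e^{-ix\eta}\widehat g_0(\eta)$, where $|\widehat g_0(\eta)|^2$ is a multiple of $|\eta|^{\alpha-1}$. Let $g_{x,j}\in L^2(\R)$ have Fourier transform $\widehat g_x1_{\Lambda_j}$, and put $X_j(x)=I_1(g_{x,j})$. The $X_j$ are independent, smooth, stationary Gaussian processes. Their covariance functions $C_j$ satisfy
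\begin{equation}\label{cov}
\sup_x|C_j(x)|\le C2^{j\alpha},\qquad \sup_{y\in\R}\int_0^1C_j(x-y)^2dx\le C2^{j(2\alpha-1)} .
\end{equation}
The second bound is Plancherel's identity for $j\ge1$, and follows from the first for $j=0$.

Let $X_{\le J}=X_0+\dots+X_J$, and define $V^J$ by replacing $Z_t^{(q)}$ in $V$ by the integrated Wick power $\int_0^t\wick{X_{\le J}(x)^q}dx$. The kernel of this integral is the projection of the kernel of $Z^{(q)}_t$ on the frequency cube $(-2^JR,2^JR)^q$. It therefore converges to $Z_t^{(q)}$ in $L^2(\Omega)$ as $J\to\infty$. We work with $J$ fixed, and no constant will depend on $J$.

\subsection{Diagrams}

A \emph{diagram} $\Gamma$ has vertices $0,1,\dots,m$. Each vertex $v\ge1$ carries $q$ numbered half-edges, located at a variable point $x_v\in[0,1]$. The root $0$ is of one of two types.
\begin{itemize}
\item[(a)] It carries $p\ge1$ half-edges of scale $0$, located at fixed points $u_1,\dots,u_p\in\R$.
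\item[(b)] It carries $p=q$ half-edges, located at a variable point $x_0\in[0,1]$.
\end{itemize}
Every half-edge has a \emph{scale} in $\{0,\dots,J\}$. Some half-edges are paired into \emph{edges}, which join distinct vertices and two half-edges of the same scale. The unpaired half-edges are the \emph{legs}. The number $k$ of variable points is $m$ in type (a) and $m+1$ in type (b). We associate with $\Gamma$ a random function on $[0,1]^k$ and a number:
\[
A_\Gamma=\prod_{\text{edges }e}C_{j_e}(x_e-x_e')\ \wick{\prod_{\text{legs }h}X_{j_h}(x_h)},\qquad T_\Gamma=\E\big\langle\nabla^kF(V^J),A_\Gamma\big\rangle_{L^2([0,1]^k)} .
\]
Here $j_e,j_h$ are the scales and $x_e,x'_e,x_h$ the locations.

A diagram with $m=0$ is called \emph{initial}. If $\Gamma$ has a leg, select the first of its legs of highest scale. A \emph{child} of $\Gamma$ is obtained as follows. Add a vertex $m+1$ and pair its first half-edge with the selected leg. Give arbitrary scales to its other $q-1$ half-edges, and pair any number of them with remaining legs of $\Gamma$ of the same scale. The first of the new edges is the \emph{attaching edge} of the vertex $m+1$, and its scale is denoted by $s_{m+1}$.

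We only consider descendants of initial diagrams. They have the following basic property:
\begin{equation}\label{key}
\text{just before the vertex $v$ is added, all legs have scale at most $s_v$.}
\end{equation}

\begin{lemma}\label{l1}
If $\Gamma$ has a leg, then $T_\Gamma=\lambda q\sum_{\Gamma'}T_{\Gamma'}$, where $\Gamma'$ runs over the children of $\Gamma$.
\end{lemma}

\begin{proof}
Let the selected leg have scale $j$ and location $x$. We remove the factor $X_j(x)$ from the Wick product by the duality formula (\ref{ibp}) for $B$. The chain rule gives
\[
\big\langle D\,\nabla^kF(V^J)(\cdot),g_{x,j}\big\rangle=\lambda q\int_0^1\nabla^{k+1}F(V^J)(\cdot,x')\,C_j(x'-x)\wick{X_{\le J}(x')^{q-1}}dx' .
\]
Expand the last factor as $\sum_{j_2,\dots,j_q}\wick{X_{j_2}(x')\cdots X_{j_q}(x')}$, and multiply it by the Wick product of the remaining legs. By the product rule for Wick monomials and the independence of the $X_j$, each child appears exactly once.
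\end{proof}

Let $\Sigma=\Sigma(\Gamma)=s_1+\dots+s_m$. Let $\mathcal J$ be the sum of the scales of all half-edges, and let $\ell=\ell(\Gamma)$ be the highest scale of a leg, with $\ell=0$ if there is no leg.

\begin{lemma}\label{l2}
We have $\E\|A_\Gamma\|^2_{L^2([0,1]^k)}\le C^{m+1}(p+qm)!\;2^{\alpha\mathcal J-\Sigma}$.
\end{lemma}

\begin{proof}
By (\ref{iso}) and (\ref{cov}), the second moment of the Wick product is at most $(p+qm)!\prod_hC2^{j_h\alpha}$. Bound the square of each edge which is not an attaching edge by $C2^{2j_e\alpha}$. Then integrate in $x_m,x_{m-1},\dots,x_1$, in this order. The integral in $x_v$ involves only the attaching edge of $v$, and is at most $C2^{2s_v\alpha-s_v}$.
\end{proof}

A diagram of type (b) with $m=1$ and no leg is called a \emph{covariance diagram}. Put
\[
d=3\ \text{ in type (b) with } q=2,\qquad d=2q-2\ \text{ in all other cases},\qquad \delta=1-d\alpha .
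\]
By (\ref{thra}), $\delta>0$ means $H>H_q$ in type (a), and $H>H_q^*$ in type (b). The thresholds enter through the next lemma.

\begin{lemma}\label{l3}
If $m\ge1$ and $\Gamma$ is not a covariance diagram, then $\alpha\mathcal J-\Sigma\le\ell-\delta\Sigma$.
\end{lemma}

\begin{proof}
Fix a level $i\ge1$, and call a half-edge \emph{high} if its scale is at least $i$. Cut the list $0,1,\dots,m$ just before each vertex $v\ge1$ with $s_v<i$. This divides the vertices into blocks. For a block, let $b$ be the number of its vertices and $h$ the number of its high half-edges. Counting scales level by level, we get
\begin{equation}\label{lev}
\mathcal J=\sum_{i\ge1}\ \sum_{\text{blocks}}h,\qquad \Sigma=\sum_{i\ge1}\ \sum_{\text{blocks}}(b-1).
\end{equation}
By (\ref{key}), all the high half-edges lying before a cut are paired among themselves. So every high edge lies inside one block. Moreover, only the last block can contain a high leg, and this requires $i\le\ell$.

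We claim that $h\le d(b-1)$ for a block without high legs. For such a block $h$ is even, and $h=0$ if $b=1$. Let $b\ge2$.

Suppose first that the block does not contain the root. The first half-edge of its first vertex is not high, so $h\le qb-1$. If $b=2$ or $q=2$, parity improves this to $h\le qb-2=(2q-2)(b-1)$. If $b,q\ge3$, then
\[
(2q-2)(b-1)-(qb-1)=(b-2)(q-2)-1\ge0 .
\]

Suppose now that the block contains the root. In type (a) we have $s_1=0$, so the root is alone in its block. We are therefore in type (b). If $b=2$, then $h=2q$ would make $\Gamma$ a covariance diagram, so $h\le2q-2$. If $b\ge3$ and $q\ne3$, then $h\le qb\le\frac{3q}2(b-1)\le d(b-1)$. Finally let $q=3$, so that $d=4$. For $b=3$ parity gives $h\le8$, and for $b\ge4$ we have $h\le3b\le4(b-1)$. The claim is proved.

A block with a high leg satisfies $h\le qb\le q+d(b-1)$. There is at most one such block at each level $i\le\ell$, and none at higher levels. By (\ref{lev}), $\mathcal J\le q\ell+d\Sigma$. Since $q\alpha<1$, the lemma follows.
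\end{proof}

\subsection{Convergence of the expansion}

\begin{prop}\label{p1}
\begin{itemize}
\item[(a)] Let $H>H_q$ and $U=\wick{X_0(u_1)\cdots X_0(u_p)}$ with $p\ge1$. There is $\mathcal R\in L^2(\Omega)$ such that
\[
\E[\mathcal R\,|\,B]=0\qquad\text{and}\qquad \E[U\,|\,V]=\E[\mathcal R\,|\,V].
\]
\item[(b)] Let $H>H_q^*$. There is $C=C(q,H,\lambda_0)$ such that, for every test function $F$,
\[
\Big|\E\int_0^1\nabla F(V)(x)\,dZ^{(q)}_x-\lambda q!\,\E\iint_{[0,1]^2}\nabla^2F(V)(x,y)\,|x-y|^{-q\alpha}dx\,dy\Big|\le C\|F\|_\infty .
\]
\end{itemize}
\end{prop}

\begin{proof}
In case (a) there is one initial diagram, with $T_\Gamma=\E[UF(V^J)]$. In case (b) we take $R=1$, and the sum of $T_\Gamma$ over the initial diagrams is $\E\int\nabla F(V^J)(x)\wick{X_{\le J}(x)^q}dx$. Apply Lemma \ref{l1} to the initial diagrams, and then continue with the following rule:
\begin{equation}\label{rule}
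\text{if }\ell(\Gamma)>\delta\Sigma(\Gamma)/2,\text{ expand $\Gamma$ by Lemma \ref{l1}; otherwise declare $\Gamma$ \emph{terminal}.}
\end{equation}
Whenever (\ref{rule}) calls for an expansion, the new attaching scale is $\ell(\Gamma)$. Thus $\Sigma$ becomes at least $1$ and is multiplied by at least $1+\delta/2$. Every diagram produced therefore satisfies
\begin{equation}\label{log}
m\le C\log(2+\Sigma).
\end{equation}
As $\Sigma\le mJ$, the procedure stops after finitely many steps. A diagram determines its ancestors, so it is produced at most once. The initial quantity is thus equal to $\sum_{\Gamma\text{ terminal}}(\lambda q)^mT_\Gamma$.

The covariance diagrams are terminal. Given the scales at the root, there are $(q-1)!$ of them, so their total contribution is
\begin{equation}\label{melon}
\lambda q!\,\E\iint\nabla^2F(V^J)(x,y)\,\big(C_0+\dots+C_J\big)(x-y)^q\,dx\,dy .
\end{equation}
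Let $\mathcal T$ be the set of the other terminal diagrams. Condition on $(B,G)$ and apply (\ref{ibp}) to $W$. With $I^W_k$ the multiple integral with respect to $W$, this gives $T_\Gamma=\E[F(V^J)I_k^W(A_\Gamma)]$. Hence $\mathcal T$ contributes $\E[F(V^J)\mathcal R_J]$, where
\[
\mathcal R_J=\sum_{\Gamma\in\mathcal T}(\lambda q)^mI^W_k(A_\Gamma).
\]
Since $k\ge1$ in every term, $\E[\mathcal R_J|B]=0$.

Consider the diagrams of $\mathcal T$ with $\Sigma=s$. Their edges have scale at most $s$ by (\ref{key}), and their legs have scale at most $s$ by (\ref{rule}). By (\ref{log}) they have at most $C\log(2+s)$ half-edges. A diagram is specified by $m$ and by the scale and the partner of each half-edge. So there are at most $\exp(C\log^2(2+s))$ of them. For each one, Lemmas \ref{l2} and \ref{l3} and the inequality $\ell\le\delta s/2$ give
\[
|\lambda q|^m\|I_k^W(A_\Gamma)\|_{L^2(\Omega)}\le\exp\big(C\log^2(2+s)\big)\,2^{-\delta s/4}.
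\]
Consequently
\[
\sup_J\|\mathcal R_J\|_{L^2(\Omega)}\le\sum_{s\ge0}\exp\big(C\log^2(2+s)\big)\,2^{-\delta s/4}<\infty .
\]

Now let $J\to\infty$. The coefficients of $\nabla^kF(V^J)$ converge in $L^2(\Omega)$ to those of $\nabla^kF(V)$. The covariances of the integrated Wick powers converge as well, so (\ref{melon}) tends to the second term in (b). This proves (b). In case (a), let $\mathcal R$ be a weak limit point of $(\mathcal R_J)$ in $L^2(\Omega)$. Then $\E[\mathcal R|B]=0$, and $\E[UF(V)]=\E[\mathcal RF(V)]$ for all test functions $F$.
\end{proof}

\begin{prop}\label{p2}
If $H>H_q$, a random variable which is both a function of $B$ and a function of $V$ is constant.
\end{prop}

\begin{proof}
We may assume that this variable, say $\Theta$, is bounded. For $U$ as in Proposition \ref{p1}(a),
\[
\E[U\Theta]=\E[\mathcal R\Theta]=\E\big[\Theta\,\E[\mathcal R|B]\big]=0 .
\]
Since $\widehat g_0$ does not vanish, the functions $g_{u,0}$, $u\in\R$, span a dense subspace of the functions with spectrum in $\Lambda_0$. As $R,p,u_1,\dots,u_p$ vary, the variables $U$ therefore span a dense subspace of the centered square integrable functionals of $B$. Hence $\Theta=\E\Theta$.
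\end{proof}

\section{The three thresholds}\label{s4}

We first study quadratic variations with lags, which provide the statistics needed below the thresholds. We then combine them with the results of Section \ref{s3}.

\subsection{Quadratic variations with lags}

Fix $\psi=(\psi_1,\dots,\psi_L)$ and $t\in(0,1]$. For two sequences $\xi,\xi'$, write
\[
Q_n(\xi,\xi')=\sum_{L<i\le nt}\ \sum_{k=1}^L\psi_k\,\xi_i\,\xi'_{i-k}.
\]
For $1\le a,b\le q$, the product formula (\ref{prod}) gives $Q_n(\xi^{(a)},\xi^{(b)})=\sum_{r=0}^{a\wedge b}\Pi_r$, where $\Pi_r$ belongs to the chaos of order $p=a+b-2r$. Put $c_r=r!\binom ar\binom br$.

\begin{lemma}\label{l4}
\begin{enumerate}
\item We have $\E\Pi_r^2\le Cn\sum_{j=0}^n(1+j)^{-p\alpha}$.
\item If $\mu_r(\psi)=0$, then $\E\Pi_r^2\le Cn$.
\item If $0<p\alpha<1$, then $\Pi_r=c_r\,\mu_r(\psi)\,n^{1-p\alpha/2}Z_t^{(p)}+O_{L^2}(\sqrt n)$.
\end{enumerate}
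\end{lemma}

\begin{proof}
After rescaling $B$, we may assume that the increments are taken over unit intervals. Then $\Pi_r=c_r\sum_iI_p(K_i)$, where
\[
K_i=\int g_{x+i}^{\otimes(a-r)}\otimes g_{y+i}^{\otimes(b-r)}\,\nu(dx,dy),\qquad
\nu(dx,dy)=\sum_k\psi_k\,\frac{1_{[-1,0]}(x)1_{[-k-1,-k]}(y)}{|x-y|^{r\alpha}}\,dx\,dy .
\]
The signed measure $\nu$ has compact support and total mass $\mu_r(\psi)$. If $p=0$, then $\Pi_r$ is at most $c_rn|\mu_r(\psi)|$ in absolute value, and points 1 and 2 are clear. Let $p\ge1$. Each $K_i$ is a finite sum of contractions of square integrable kernels, so it is square integrable, and
\[
\langle K_{i+j},K_i\rangle=\iint|j+x-x'|^{-(a-r)\alpha}\,|j+y-y'|^{-(b-r)\alpha}\,\nu(dx,dy)\,\nu(dx',dy').
\]
This is at most $\|K_0\|^2$ in absolute value. For large $|j|$, the mean value theorem shows that it equals $\mu_r(\psi)^2|j|^{-p\alpha}+O(|j|^{-p\alpha-1})$. Points 1 and 2 follow by summation and (\ref{iso}).

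For point 3, let $\nu_0$ be the uniform probability measure on $\{(x,x):-1\le x\le0\}$. The kernel associated with $\nu_0$ is that of $\xi_i^{(p)}$, which is square integrable because $p\alpha<1$. The argument for point 2 applies to $\nu-\mu_r(\psi)\nu_0$, whose mass is zero. It gives $\Pi_r=c_r\mu_r(\psi)\sum_i\xi_i^{(p)}+O_{L^2}(\sqrt n)$. In the original time scale, $\sum_i\xi_i^{(p)}=n^{1-p\alpha/2}Z_t^{(p)}+O_{L^2}(1)$.
\end{proof}

The products $w_iw_{i-k}$ are orthonormal, and the $w_i$ are independent of $B$. Therefore, by (\ref{y}),
\begin{equation}\label{dec}
Q_n(y,y)=Q_n(w,w)+O_{L^2}(\varepsilon_n\sqrt n)+\varepsilon_n^2\,Q_n(z,z),\qquad \E Q_n(w,w)^2\le n|\psi|^2 .
\end{equation}
By point 3 of Lemma \ref{l4}, with $a=b=q$ and $r=q-1$, the second chaos component of $\varepsilon_n^2Q_n(z,z)$ is
\begin{equation}\label{ros}
\sigma^2qH(2H-1)\,\mu_{q-1}(\psi)\,n^{(q-1)\alpha}Z_t^{(2)}+O_{L^2}(\varepsilon_n^2\sqrt n).
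\end{equation}

\begin{prop}\label{p3}
Let $H\le H_q$. For each $t\in(0,1]$ there are functionals $\Phi_j$ of the path on $[0,t]$ such that $\Phi_j(Y)\to Z_t^{(2)}$ and $\Phi_j(Y^0)\to0$ in $L^2(\Omega)$.
\end{prop}

\begin{proof}
Here $(q-1)\alpha\ge\frac12$. Choose $\psi$ such that
\begin{equation}\label{con}
\mu_{q-1}(\psi)=1,\qquad \mu_r(\psi)=0\ \text{ for } r\in\{0,\dots,q\}\setminus\{q-1\}.
\end{equation}
By (\ref{dec}), (\ref{ros}) and point 2 of Lemma \ref{l4},
\begin{equation}\label{rec}
\limsup_n\big\|n^{-(q-1)\alpha}Q_n(y,y)-\sigma^2qH(2H-1)Z_t^{(2)}\big\|_{L^2}\le|\psi|\,\lim_nn^{1/2-(q-1)\alpha}.
\end{equation}
The proof of Lemma \ref{l4} also applies to $G$, with $a=b=1$ and with $q\alpha$ in place of $\alpha$. Since $\mu_0(\psi)=\mu_q(\psi)=0$, it shows that (\ref{rec}) holds for the increments of $Y^0$, with $0$ in place of $Z_t^{(2)}$. This finishes the proof if $H<H_q$.

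If $H=H_q$, the right side of (\ref{rec}) is $|\psi|$. It suffices to show that $|\psi|$ can be arbitrarily small under (\ref{con}). Otherwise, $\mu_{q-1}$ would be an $\ell^2$-bounded linear form on the finite sequences annihilated by the other $\mu_r$. By the Hahn--Banach theorem, some sequence $\mu_{q-1}+\sum_{r\ne q-1}a_r\mu_r$ would then belong to $\ell^2$. But this sequence is asymptotic to a nonzero multiple of $k^{-r\alpha}$ for some $r\le q-1$, and $r\alpha\le\frac12$. This is a contradiction.
\end{proof}

\subsection{Exact separation}

\begin{theorem}\label{t1}
Let $q\ge2$ and $\sigma>0$.
\begin{enumerate}
\item If $H\le H_q$, then $Z_t$ and $W_t$ are functions of $(Y_s)_{s\le t}$, for every $t\in[0,1]$.
\item If $H>H_q$, every functional of $B$ which is a function of $(Y_s)_{s\le1}$ is constant. In particular, this holds for every functional of $Z$.
\end{enumerate}
\end{theorem}

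\begin{proof}
Point 2 is Proposition \ref{p2}. Let $H\le H_q$, and call a process \emph{known} if it is adapted to the filtration of $Y$. By Proposition \ref{p3}, $Z^{(2)}$ is known.

Suppose that $Z^{(a)}$ and $Z^{(b)}$ are known and that $a+b\le q$. Choose $\psi$ with $\mu_0(\psi)=1$ and $\mu_r(\psi)=0$ for $r\ge1$. Lemma \ref{l4} gives
\[
Q_n(\xi^{(a)},\xi^{(b)})=n^{1-(a+b)\alpha/2}Z_t^{(a+b)}+O_{L^2}(\sqrt n).
\]
As $(a+b)\alpha<1$, the first term dominates, and $Z^{(a+b)}$ is known. By induction $Z^{(p)}$ is known for all even $p\le q$. This settles the case of even $q$.

If $q$ is odd, then $Z^{(q-1)}$ is known, and we correlate it with the data. Take $\psi$ as in (\ref{con}). We have $Q_n(w,\xi^{(q-1)})=O_{L^2}(\sqrt n)$. By Lemma \ref{l4} with $a=q$ and $b=q-1$,
\[
Q_n(y,\xi^{(q-1)})=\sigma\kappa\,q!\;n^{1/2+(q-1)\alpha/2}Z_t^{(1)}+O_{L^2}(\sqrt n).
\]
So $Z^{(1)}$ is known. The previous step, with $a=q-1$ and $b=1$, shows that $Z^{(q)}$ is known. In both cases $W=Y-\sigma Z$ is known too.
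\end{proof}

\subsection{Equivalence and singularity}

We shall use twice the following criterion for the singularity of two laws $P$ and $P'$. Suppose that, for each fixed $L$ and as $n\to\infty$, some statistics $T_{n,L}$ satisfy
\begin{equation}\label{crit}
T_{n,L}=N_{n,L}+b_n\big(r_L+o_P(1)\big)\ \text{ under }P,\qquad T_{n,L}=N'_{n,L}+b_n\,o_{P'}(1)\ \text{ under }P',
\end{equation}
where $N_{n,L}$ and $N'_{n,L}$ have second moments at most $1$. Suppose also that $b_n$ and $r_L$ are positive numbers with $\sup_L\lim_nb_nr_L=\infty$. By Chebyshev's inequality, the events $\{T_{n,L}>b_nr_L/2\}$ include events with $P$-probability arbitrarily close to $1$ and $P'$-probability arbitrarily close to $0$. Hence $P$ and $P'$ are singular.

\begin{theorem}\label{t2}
Let $q\ge2$ and $\sigma>0$. The laws of $Y$ and $Y^0$ on $C([0,1])$ are equivalent if $H>H_q^*$, and singular if $H\le H_q^*$.
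\end{theorem}

\begin{proof}
\emph{Equivalence.} Let $H>H_q^*$. For $\theta\in[0,\frac\pi2]$, let $P_\theta$ be the law of
\[
V_\theta=W+\sigma\cos\theta\;G+\sigma\sin\theta\;Z .
\]
For a test function $F$,
\[
\frac{d}{d\theta}\E F(V_\theta)=\sigma\kappa\cos\theta\;\E\int\nabla F(V_\theta)\,dZ^{(q)}-\sigma\sin\theta\;\E\int\nabla F(V_\theta)\,dG .
\]
By Gaussian integration by parts in $G$, the second term, without its sign, equals
\[
\sigma^2\kappa^2q!\,\sin\theta\cos\theta\;\E\iint\nabla^2F(V_\theta)(x,y)\,|x-y|^{-q\alpha}dx\,dy .
\]
By Proposition \ref{p1}(b) with $\lambda=\sigma\kappa\sin\theta$, the first term differs from this same quantity by at most $C\|F\|_\infty$. Therefore
\begin{equation}\label{tv}
\|P_\theta-P_{\theta'}\|_{TV}\le C|\theta-\theta'| .
\end{equation}

Let $\mathcal Q$ be a countable dense subgroup of the Cameron--Martin space of $W$. Every $P_\theta$ is quasi-invariant under translations by $\mathcal Q$, as one sees by conditioning on $(B,G)$. It is also ergodic. Indeed, the kernel $|x-y|^{-q\alpha}$ defines a bounded operator on $L^2([0,1])$. So $W+\sigma\cos\theta\,G$ has the same Cameron--Martin space as $W$, with an equivalent norm. If $E$ is a $\mathcal Q$-invariant Borel set, the Gaussian zero-one law gives $\mathbf P(V_\theta\in E\,|\,B)\in\{0,1\}$. Thus $1_E(V_\theta)$ is a function of $B$, and it is constant by Proposition \ref{p2}.

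Two such measures are either equivalent or singular. To see this, suppose that $P_\theta(E)=0<P_{\theta'}(E)$. Then the invariant set $E+\mathcal Q$ has $P_\theta$-measure $0$ and $P_{\theta'}$-measure $1$. By (\ref{tv}), $P_\theta$ and $P_{\theta'}$ are not singular when $|\theta-\theta'|$ is smaller than a fixed constant. They are therefore equivalent, and finitely many such steps lead from $P_0$ to $P_{\pi/2}$.

\emph{Singularity for $q\ge3$.} Take $t=1$ in Proposition \ref{p3} and pass to an almost surely convergent subsequence. The limit is $0$ for $Y^0$ and $Z_1^{(2)}$ for $Y$. The latter is almost surely nonzero, since a nonzero element of the second chaos has no atom.

\emph{Singularity for $q=2$.} Let $H\le\frac23$, that is, $\alpha\ge\frac13$. For $1\le k<l$,
\[
\tau_{kl}:=\E\,z_iz_{i-k}z_{i-l}=8\kappa^3\iiint|x-x'|^{-\alpha}|x'-x''|^{-\alpha}|x''-x|^{-\alpha}\,dx\,dx'dx''\ge8\kappa^3(l+1)^{-3\alpha},
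\]
where the integral is over the three corresponding unit intervals. Put $r_L^2=\sum_{1\le k<l\le L}\tau_{kl}^2$ for $L\ge2$, and
\[
T_{n,L}=\frac1{r_L\sqrt n}\sum_{L<i\le n}\ \sum_{1\le k<l\le L}\tau_{kl}\;y_i\,y_{i-k}\,y_{i-l}.
\]
Substitute (\ref{y}). The products of three factors $w$ are orthonormal, so their contribution has second moment at most $1$. Given $B$, the terms containing both $w$ and $z$ are centered, and they are orthogonal for indices $i$ more than $L$ apart. Their contribution is $O_{L^2}(\varepsilon_n)$. By the ergodic theorem, the products of three factors $z$ contribute $b_n(r_L+o_P(1))$, where $b_n=\sqrt n\,\varepsilon_n^3=\sigma^3n^{2-3H}$.

For $Y^0$ the computation is the same, except that the third moments vanish. Hence (\ref{crit}) holds. If $H<\frac23$, then $b_n\to\infty$. If $H=\frac23$, then $b_n=\sigma^3$ and $r_L^2\ge C^{-1}\sum_{l\le L}(l-1)(l+1)^{-2}\to\infty$.
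\end{proof}

\begin{theorem}\label{t3}
Let $q\ge2$ and $\sigma>0$. If $H>\frac34$, the law of $Y$ is equivalent to the Wiener measure, and $Y$ is a semimartingale in its own filtration. If $H\le\frac34$, the law of $Y$ is singular to the Wiener measure, and $Y$ is not a semimartingale.
\end{theorem}

\begin{proof}
For $H>\frac34$, the law of $Y^0$ is equivalent to the Wiener measure \cite{Ch}. Since $H_q^*<\frac34$, the first assertion follows from Theorem \ref{t2} and Girsanov's theorem.

Let $H\le\frac34$. Put $r_L^2=\sum_{k=1}^L\rho_H(k)^2$, $a_k=\rho_H(k)/r_L$ and
\[
T_{n,L}=\frac1{\sqrt n}\sum_{L<i\le n}\sin\Big(\sum_{k=1}^La_ky_{i-k}\Big)\,y_i .
\]
This is the integral against $Y$ of an elementary predictable process bounded by $1$. Under the Wiener measure its second moment is at most $1$.

For $Y$, replace the last factor $y_i$ by $w_i+\varepsilon_nz_i$. The part containing $w_i$ is a sum of martingale differences, with second moment at most $1$. For the other part, let $u_i=\sum_ka_kw_{i-k}$, which is standard normal, and $v_i=\sum_ka_kz_{i-k}$. By Taylor's formula, this part equals
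\[
\frac{\varepsilon_n}{\sqrt n}\sum_iz_i\sin u_i+\frac{\varepsilon_n^2}{\sqrt n}\sum_iz_iv_i\cos u_i+O_{L^1}(\sqrt n\,\varepsilon_n^3).
\]
The variables $\sin u_i$ are centered, $L$-dependent and independent of $B$, so the first term is $O_{L^2}(\varepsilon_n)$. Since $\E[z_iv_i\cos u_i]=e^{-1/2}r_L$, the ergodic theorem gives (\ref{crit}) with
\[
b_n=e^{-1/2}\sqrt n\,\varepsilon_n^2=e^{-1/2}\sigma^2n^{3/2-2H}.
\]
If $H<\frac34$, then $b_n\to\infty$. If $H=\frac34$, then $b_n$ is constant and $r_L\to\infty$. This proves singularity.

It also shows that the family $(T_{n,L})$ is not bounded in probability. For a semimartingale, the integrals of elementary predictable processes bounded by $1$ are bounded in probability \cite[Chapter II]{Pr}. So $Y$ is not a semimartingale.
\end{proof}

\section{Hurst parameter estimation}\label{s5}

Suppose now that $Y$ is observed at the times $i/n$, $0\le i\le n$. Theorem \ref{t3} shows that $H$ cannot be estimated consistently on $(\frac34,1)$, since all the laws involved are equivalent. Likewise, by Theorem \ref{t2}, no test can consistently distinguish the order $q$ from the order $1$ when $H>H_q^*$.

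For $H<\frac34$, we compare the covariances of adjacent increments at two resolutions. Let $\widehat\gamma_k=n^{-1}\sum_{i=4}^ny_iy_{i-k}$ and
\[
\widehat H_n=\frac1{2\log2}\,\log\frac{\widehat\gamma_1+2\widehat\gamma_2+\widehat\gamma_3}{\widehat\gamma_1},
\]
with $\widehat H_n=\frac12$ when this is undefined. This estimator requires no knowledge of $q$ or $\sigma$. Put
\[
v_1=\frac{\sqrt{(4^H-1)^2+5}}{\sigma^2\,4^H(4^H-2)\log2},\qquad v_2=\frac{q\,(2^\alpha-1)\,\mu_{q-1}(1)}{2\log2\;\mu_q(1)} .
\]

\begin{theorem}\label{t4}
Let $\frac12<H<\frac34$, and let $\zeta$ be a standard normal variable independent of $B$.
\begin{enumerate}
\item If $H>H_q$, then $n^{3/2-2H}(\widehat H_n-H)\to v_1\zeta$ in distribution.
\item If $H=H_q$, then $n^{3/2-2H}(\widehat H_n-H)\to v_1\zeta+v_2Z_1^{(2)}$ in distribution.
\item If $H<H_q$, then $n^{2(1-H)/q}(\widehat H_n-H)\to v_2Z_1^{(2)}$ in probability.
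\end{enumerate}
In particular, for the Rosenblatt process, $\widehat H_n$ is asymptotically normal for every $H\in(\frac12,\frac34)$.
\end{theorem}

\begin{proof}
Take $t=1$ and $\psi=(1-4^H,2,1)$. Whenever $\widehat H_n$ is given by the logarithm,
\begin{equation}\label{ratio}
4^{\widehat H_n}-4^H=\frac{Q_n(y,y)}{n\widehat\gamma_1}.
\end{equation}
Since $\sqrt n\,\varepsilon_n^2\to\infty$, the decomposition (\ref{dec}) and the ergodic theorem give $\widehat\gamma_k/\varepsilon_n^2\to\rho_H(k)>0$ in probability. So (\ref{ratio}) holds with probability tending to one, and
\[
n\widehat\gamma_1=\sigma^2n^{q\alpha}\big(\rho_H(1)+o_P(1)\big),\qquad \rho_H(1)=\tfrac12(4^H-2)=H(2H-1)\mu_q(1).
\]
By scaling, $\mu_r(1)+2\mu_r(2)+\mu_r(3)=2^{2-r\alpha}\mu_r(1)$. Hence
\[
\mu_q(\psi)=0,\qquad \mu_{q-1}(\psi)=4^H(2^\alpha-1)\mu_{q-1}(1).
\]
In particular $Q_n(z,z)$ is centered. By point 1 of Lemma \ref{l4} and since $2\alpha<1$, its components of order at least $4$ are $o_{L^2}(n^{1-\alpha})$. Now (\ref{dec}) and (\ref{ros}) yield
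\[
Q_n(y,y)=Q_n(w,w)+o_P(\sqrt n)+n^{(q-1)\alpha}\Big(\sigma^2qH(2H-1)\mu_{q-1}(\psi)Z_1^{(2)}+o_P(1)\Big).
\]
The variable $Q_n(w,w)/\sqrt n$ is independent of $B$. It converges in distribution to $|\psi|\zeta$, by the central limit theorem for finitely dependent stationary sequences. Inserting this in (\ref{ratio}) and linearizing the logarithm, we obtain
\[
\widehat H_n-H=n^{1/2-q\alpha}\Big(v_1\frac{Q_n(w,w)}{|\psi|\sqrt n}+o_P(1)\Big)+n^{-\alpha}\big(v_2Z_1^{(2)}+o_P(1)\big).
\]
It remains to note that $q\alpha-\frac12=\frac32-2H$, and to compare this exponent with $\alpha$ by (\ref{thra}).
\end{proof}

Theorem \ref{t2} also lets us transfer lower bounds from the Gaussian model. Here is an example, based on the usual two-point argument.

\begin{prop}\label{p4}
Let $O$ be a nonempty open subset of $(H_q^*,\frac34)\times(0,\infty)$. No sequence of estimators $\widetilde H_n$ satisfies $n^{3/2-2H}(\widetilde H_n-H)\to0$ in probability for all $(H,\sigma)\in O$.
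\end{prop}

\begin{proof}
Convergence in probability is preserved by an equivalent change of measure. By Theorem \ref{t2}, such a sequence would have the same property when applied to $Y^0$. Let $h_n(H)=c\,n^{2H-3/2}$ with $c>0$, and let $f_n(H,\sigma)$ be the probability that $|\widetilde H_n-H|\ge h_n(H)/3$ in the Gaussian model. Then $f_n\to0$ on $O$. On a closed square $K\subset O$, the maps
\[
\varphi_n(H,\sigma)=\big(H+h_n(H),\,\sigma n^{h_n(H)}\big)
\]
converge to the identity in $C^1$. By a change of variables and dominated convergence, $\int_K(f_n+f_n\circ\varphi_n)\to0$.

On the other hand, $\varphi_n$ leaves $\varepsilon_n$ unchanged. The covariance matrices of $(y_i)_{i\le n}$ at $(H,\sigma)$ and at $\varphi_n(H,\sigma)$ both dominate the identity. So the Kullback--Leibler divergence of the two laws is at most the squared Hilbert--Schmidt distance of these matrices. Uniformly on $K$, this is bounded by
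\[
2n\varepsilon_n^4\sum_{k\ge1}\big(\rho_{H+h_n}(k)-\rho_H(k)\big)^2\le Cn\varepsilon_n^4h_n^2\le Cc^2 .
\]
Here we used $|\partial_H\rho_H(k)|\le Ck^{2H-2}\log(1+k)$ and $H<\frac34$. For large $n$, the two events on which $\widetilde H_n$ succeeds are disjoint, because $h_n(H+h_n(H))/h_n(H)\to1$ uniformly. For small $c$, Pinsker's inequality then gives $f_n+f_n\circ\varphi_n\ge\frac12$ on $K$, a contradiction.
\end{proof}

\begin{remark}
Thus $\widehat H_n$ has the optimal rate on $(H_q^*,\frac34)$. We do not determine the optimal rate for $H\le H_q^*$, nor do we treat estimation at $H=\frac34$.
\end{remark}

\section{The mixed Hermite Ornstein-Uhlenbeck process}\label{s6}

The preceding results are not affected by a drift. As an illustration, let $\vartheta\in\R$ and let $\widetilde Y$ be the solution of
\[
\widetilde Y_t=-\vartheta\int_0^t\widetilde Y_s\,ds+W_t+\sigma Z_t,\qquad t\in[0,1].
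\]

\begin{prop}\label{p5}
The laws of $(\widetilde Y,B)$ and $(Y,B)$ are equivalent. The conclusions of Theorems \ref{t1}--\ref{t4} hold with $\widetilde Y$ in place of $Y$, and the functional which recovers $Z$ does not depend on $\vartheta$.
\end{prop}

\begin{proof}
Given $B$, the process $\widetilde W=\widetilde Y-\sigma Z$ solves $d\widetilde W_t=-\vartheta(\widetilde W_t+\sigma Z_t)dt+dW_t$, where $Z$ is a fixed continuous function. By Girsanov's theorem, its conditional law is equivalent to the Wiener measure. This proves the first assertion.

The processes $\widetilde Y$ and $Y$ generate the same filtration and differ by a process of finite variation. Hence Theorems \ref{t1}--\ref{t3} carry over. An identity $Z_t=\Psi(Y)$ which holds almost surely implies $Z_t=\Psi(\widetilde Y)$ almost surely.

For Theorem \ref{t4}, note that $Q_n(w,w)/\sqrt n$ lies in the second chaos of $W$ and has a normal limit. By the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP}, it is asymptotically independent of $W$, so it converges stably. Stable convergence and convergence in probability both persist under an equivalent change of measure, and the law of $B$ is unchanged.
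\end{proof}

\section{Appendix: Wiener chaos and Gaussian measures}\label{s7}

The following facts can be found in \cite{Ja,NP,Bo}. Let $I_p$ denote the multiple integrals with respect to a Brownian motion, and $D$ the Malliavin derivative. Integrals of different orders are orthogonal. For every square integrable kernel $f$, symmetric or not,
\begin{equation}\label{iso}
\E I_p(f)^2\le p!\,\|f\|^2 .
\end{equation}
For symmetric kernels $f$ and $f'$,
\begin{equation}\label{prod}
I_a(f)\,I_b(f')=\sum_{r=0}^{a\wedge b}r!\binom ar\binom br\,I_{a+b-2r}(f\otimes_rf'),
\end{equation}
where the contraction $f\otimes_rf'$ is obtained by identifying $r$ variables of $f$ with $r$ variables of $f'$ and integrating them out. It satisfies $\|f\otimes_rf'\|\le\|f\|\,\|f'\|$.

The Wick product of the variables $\zeta_i=I_1(f_i)$ is $\wick{\zeta_1\cdots\zeta_p}=I_p(f_1\otimes\dots\otimes f_p)$. The product of two Wick monomials is a sum over all partial pairings of factors of the first with factors of the second. Each term is the product of the covariances of the pairs, multiplied by the Wick product of the unpaired factors. For a smooth functional $\Phi$ and a deterministic kernel $A$, we have the duality formulas
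\begin{equation}\label{ibp}
\E\big[\Phi\wick{\zeta_1\cdots\zeta_p}\big]=\E\big[\langle D\Phi,f_1\rangle\wick{\zeta_2\cdots\zeta_p}\big],\qquad \E\big[\Phi\,I_k(A)\big]=\E\langle D^k\Phi,A\rangle .
\end{equation}

Finally, a Gaussian measure on $C([0,1])$ is quasi-invariant under translations by its Cameron--Martin space. It also obeys a zero-one law: a Borel set invariant under a dense subgroup of this space has measure $0$ or $1$ \cite[Sections 2.4 and 2.5]{Bo}.

\end{document}
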